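# Carriers of analytic functionals below the conic scale: a sharp restriction theorem for $S^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that a functional on $S^0$, the Fourier transform of $\mathcal D$, has the same carrier cones as its restriction to a Gelfand–Shilov space $S^0_\alpha$. We solve the corresponding problem for an arbitrary set $M\subset\mathbb R^d$. The restriction is carried by $M$ if and only if the functional itself is carried by a set on which $\operatorname{dist}(x,M)=o(|x|^{1/\alpha})$, and this enlargement of $M$ is optimal. The theorem holds for all non-quasianalytic weights and, inside a proper cone, for quasianalytic weights too. We also settle two questions left open by Soloviev. A functional on $S^0$ with carrier cone $K_1\cup K_2$ always splits into functionals with carrier cones $K_1$ and $K_2$. The space $S^0(K)$ is neither complete nor reflexive, except in the trivial cases.

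## 1. Introduction

### 1.1. The spaces

Write $z=x+iy\in\mathbb C^d$ and $\ell(t)=\log(1+t)$. For a nonempty set $M\subset\mathbb R^d$, let $\delta_M(x)$ be the Euclidean distance from $x$ to $M$. For an entire function $f$, an integer $B\ge1$ and a nondecreasing function $\mu\ge0$, put
$$\|f\|_{M,B,\mu}=\sup_z|f(z)|\exp\big(\mu(|x|)-B\delta_M(x)-B|y|\big).$$
When $\mu=N\ell$ we write $\|f\|_{M,B,N}$.

* $S^{0,B}[M]$ is the Fréchet space defined by the norms $\|\cdot\|_{M,B,N}$, $N\ge0$. The space $S^0[M]$ is the inductive limit over $B$.
* $S^0_\omega[M]$ is the inductive limit, over $A,B\ge1$, of the Banach spaces with norms $\|\cdot\|_{M,B,\omega(\cdot/A)}$. For $\omega(t)=t^{1/\alpha}$ we write $S^0_\alpha[M]$.

The spaces entering an inductive limit are called its *steps*. For $M=\mathbb R^d$ we obtain the Gelfand–Shilov spaces $S^0$, $S^0_\omega$ and $S^0_\alpha$. If $X$ is one of these, a functional $v\in X'$ is **carried by $M$** if it extends continuously to $X[M]$.

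For a closed cone $K$, put
$$K^{(m)}=\{x:\delta_K(x)\le|x|/m\},\qquad X(K)=\varinjlim_m X[K^{(m)}].$$
These are the spaces over closed cones used in [1–5]. One calls $K$ a **carrier cone** of $v$ if $v$ extends continuously to $X(K)$. Thus round brackets allow a small conic enlargement and square brackets do not. For an open cone $U$, the space denoted $S^0(U)$ in [1] is $S^0[U]$. A closed cone $K$ is *proper* if $K\setminus\{0\}$ lies in an open half-space bounded by a hyperplane through $0$.

### 1.2. Previous results

Soloviev [1, Theorems 1 and 3] proved that $v\in(S^0)'$ has the same carrier cones as its restriction to $S^0_\alpha$, $\alpha>1$, or to any nontrivial space $S^0_a$. In our notation $S^0_a=S^0_\omega$ with $\omega(t)=\log\sup_\nu t^\nu/a_\nu$, and nontriviality means $\int_1^\infty\omega(t)t^{-2}dt<\infty$. The analogous result for a pair $S^0_\alpha\subset S^0_\beta$ is in [2].

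Smirnov [3] reached the endpoint $\alpha=1$, where $S^0_1=\{0\}$. He showed that carrier cones are preserved by the embedding of $(S^0_\beta)'$ into the Fourier transforms of hyperfunctions. The analytic part of his result is the following statement [3, §2]. If $K\subset K'$ are proper closed cones, $v\in S^0_\beta(K')'$, and $v|S^0_1(K')$ extends continuously to $S^0_1(K)$, then $K$ is a carrier cone of $v$.

These are the strongest comparison theorems I know of. All of them concern cones and lose a conic neighbourhood.

Two further questions were left open.

1. Is $S^0(K)$ complete, Montel and reflexive? See [1, §2] and [4, §2].
2. Does $S^0(K_1\cup K_2)$ carry the topology induced by $S^0(K_1)\oplus S^0(K_2)$, so that functionals split accordingly? This was known when $K_1\cap K_2=\{0\}$; see [5, §6].

### 1.3. New results

Let $X=S^0$ and $\varrho=\ell$, or let $X=S^0_\beta$ and $\varrho(t)=t^{1/\beta}$ with $\beta>1$. Let $\omega\ge0$ be continuous and nondecreasing, with $\varrho=o(\omega)$. We work in either of two settings:

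**(I)** $\Gamma=\mathbb R^d$ and $\int_1^\infty\omega(t)t^{-2}dt<\infty$;

**(II)** $\Gamma$ is a proper closed cone and $\omega(t)=O(t)$.

In both settings $\omega(t)=O(t)$ and $S^0_\omega[\Gamma]\subset X[\Gamma]$.

**Theorem A.** *Let $v\in X'$ be carried by $\Gamma$, which is no condition in setting* (I). *Let $M\subset\Gamma$ be any nonempty set, and put*
$$M_n=\Big\{x:\ \delta_M(x)\le\tfrac1n\,\omega\big(|x|/n\big)\Big\},\qquad n=1,2,\dots$$
*The following are equivalent.*

(i) *The restriction of $v$ to $S^0_\omega[\Gamma]$ extends continuously to $S^0_\omega[M]$.*

(ii) *$v$ is carried by every $M_n$.*

*If $X=S^0$, they are also equivalent to:*

(iii) *$v$ is carried by a single set $L$ such that $L\setminus M_n$ is bounded for every $n$.*

For $\omega(t)=t^{1/\alpha}$, the condition on $L$ says that $\delta_M(x)=o(|x|^{1/\alpha})$ on $L$.

The case $M=K^{(m)}$ contains the comparison theorems of [1] and [2] and the statement quoted from [3, §2]; see §4. Theorem A says considerably more. For the hyperplane $x_1=0$, it replaces the neighbourhoods $|x_1|\le\varepsilon|x|$ by one of width $o(|x|^{1/\alpha})$. It also applies to sets such as the union of the spheres $|x|=2^j$, about which carrier cones give no information.

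Even under exactly the hypothesis of [1], we obtain a stronger conclusion.

**Corollary B.** *Let $v\in(S^0)'$, let $K$ be a closed cone, and let $\omega$ be as in* (I). *The following are equivalent.*

(a) *$K$ is a carrier cone of $v|S^0_\omega$.*

(b) *For every $B$ there is an $N$, independent of $m$, such that $|v(f)|\le C_{B,m}\|f\|_{K^{(m)},B,N}$ for all $f\in S^0$ and all $m$.*

(c) *$v$ is carried by a single set on which $\delta_K(x)=o(|x|)$.*

The sets $M_n$ are optimal, up to logarithmic neighbourhoods, which do not change the spaces $S^0[\,\cdot\,]$.

**Theorem C.** *Let $X=S^0$, assume* (I), *and let $M,L$ be nonempty sets. The following are equivalent.*

(a) *Every $v\in(S^0)'$ whose restriction to $S^0_\omega$ is carried by $M$ is itself carried by $L$.*

(b) *The same holds for every finite positive measure $v$.*

(c) *For some $n$, we have $\delta_L(x)\le n\log(2+|x|)$ on $M_n$.*

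For example, let $d\ge2$ and let $M=L=U$ be a nonempty open cone that is not dense. Then (c) fails, because $\delta_U$ takes the value $\frac1n\omega(R/n)$ on every large sphere $|x|=R$. So Soloviev's theorem is false for the spaces over open cones.

The last two theorems answer the open questions.

**Theorem D.** *If $v\in(S^0)'$ is carried by $Y_1\cup Y_2$, where $Y_1,Y_2$ are arbitrary nonempty sets, then $v=v_1+v_2$ with $v_i$ carried by $Y_i$. For all closed cones $K_1,K_2$,*
$$S^0(K_1\cup K_2)'=S^0(K_1)'+S^0(K_2)',$$
*and $S^0(K_1\cup K_2)\to S^0(K_1)\oplus S^0(K_2)$ is a topological embedding.*

**Theorem E.** *Let $d\ge2$ and let $K\ne\{0\},\mathbb R^d$ be a closed cone. Then $S^0(K)$ is not sequentially complete, not semi-reflexive and not Montel.*

In the excluded cases $K\setminus\{0\}$ is open, and $S^0(K)$ is known to be a complete Montel space [1, §2].

**Method and credits.** The proofs in [1, 3–5] use Hörmander's $L^2$-estimates. We use explicit linear cutoff operators instead, with a scale that can be chosen freely. Their kernels come from Ingham's sine product and the Ehrenpreis–Hörmander cutoff sequences; see [6, §§1.3, 1.4, 8.4]. Tying the order of such a cutoff to a distance is an idea used for plurisubharmonic majorants in [4]. Neighbourhoods whose width is prescribed by a weight are familiar from the microlocal analysis of Liess and Rodino [7]. Theorem D uses a Mittag-Leffler argument of Palamodov–Retakh type, together with the interpolation estimate of [5, §3]. The example for Theorem E is in the spirit of Dabrowski and Brouder's example [8] for distributions with wave front set in an open cone.

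## 2. Cutoff operators

A *gauge* is a nonnegative 1-Lipschitz function $\delta$ on $\mathbb R^d$. We define $\|f\|_{\delta,B,\mu}$, $S^{0,B}[\delta]$ and $X[\delta]$ by replacing $\delta_M$ with $\delta$.

From now on $\mu$ denotes a nonnegative multiple of $\varrho$. It is subadditive, so
$$\mu(|x|)\le\mu(|\xi|)+\mu(|x-\xi|).$$
Fix $\gamma\in(0,1)$ with $\varrho(t)=o(t^\gamma)$. Constants $C$ may depend on $\mu$. The type constants $b,B_1,B'$ never do, and we take them to be integers.

Put
$$\sigma(z)=\prod_{j=1}^d\Big(\frac{\sin(2\sqrt d\,z_j)}{2\sqrt d\,z_j}\Big)^2.$$
Since $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}\min(1,1/|\zeta|)$, we have
$$|\sigma(z)|\le e^{4d|y|},\qquad |\sigma(z)|\le\frac{e^{4d|y|}}{e|x|}\quad\text{if }|x|\ge1.\tag{1}$$

**Lemma 1** (classical). *Let $\Omega\ge0$ be nondecreasing, with $\int_1^\infty\Omega(t)t^{-2}dt<\infty$. There is an entire function $\theta$, nonnegative on $\mathbb R^d$, such that $\theta(0)=1$ and $|\theta(z)|\le Ce^{-\Omega(|x|)+|y|}$.*

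*Proof.* Let $n_k=\lceil\Omega(2^{k+1})\rceil$. Choose $k_0$ with $4d\sum_{k\ge k_0}n_k2^{-k}\le1$, and put $\theta(z)=\prod_{k\ge k_0}\sigma(2^{-k}z)^{n_k}$. The product converges locally uniformly. By (1), $|\theta(z)|\le e^{|y|}$ everywhere, and $|\theta(z)|\le e^{|y|-n_k}$ when $2^k\le|x|\le2^{k+1}$ and $k\ge k_0$. ∎

Take $\theta$ for $\Omega(t)=t^\gamma$. Given $\Lambda\ge1$ and $r\ge1$, put
$$n=\lceil\Lambda r\rceil,\qquad \psi_r(z)=\theta(z)\,\sigma(z/r)^n.$$
By the Paley–Wiener theorem, $\hat\psi_r$ is supported in the ball of radius $1+8d\Lambda$. Choose $\kappa$ such that $\hat\kappa\in C_c^\infty$ equals $1$ on the ball of radius $2+8d\Lambda$, and put $\phi_r=\kappa\psi_r$. Near the origin,
$$\hat\phi_r=(2\pi)^{-d}\hat\kappa*\hat\psi_r=\psi_r(0)=1.$$
Hence, for real $z$ and then by analyticity for all $z$,
$$\int\phi_r(z-\xi)p(\xi)\,d\xi=p(z)\quad\text{for every polynomial }p.\tag{2}$$
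By (1) there are constants $b_\Lambda$ and $C$, **independent of $r$**, such that
$$|\phi_r(z)|+|\psi_r(z)|\le Ce^{-|x|^\gamma+b_\Lambda|y|}\cdot
\begin{cases}1,&|x|<r,\\ e^{-n}(r/|x|)^n,&|x|\ge r.\end{cases}\tag{3}$$

**Lemma 2.** *Let $B,\lambda\ge1$ and take $\Lambda=\lambda+9B$. For a Borel set $Z\subset\mathbb R^d$ and $r\ge1$, put*
$$T_{r,Z}f(z)=\int_Z\phi_r(z-\xi)f(\xi)\,d\xi.$$
*There is $b=b(d,B,\lambda)\ge B$ such that the following hold, with $C$ independent of $f,r,Z,s,z$.*

(a) *If $|f(\xi)|\le e^{-\mu(|\xi|)}$ on $Z$, then $T_{r,Z}f$ is entire and $|T_{r,Z}f(z)|\le Ce^{-\mu(|x|)+b|y|}$.*

(b) *Suppose that $\|f\|_{\delta,B,\mu}\le1$, that $\delta\le s$ on $Z$, and that $Z$ contains the closed ball of radius $r$ about $x$. Then*
$$|f(z)-T_{r,Z}f(z)|\le Ce^{Bs-\lambda r}e^{-\mu(|x|)+b|y|}.$$

*Proof.* Part (a), with $b_\Lambda$ in place of $b$, follows from (3) and the subadditivity of $\mu$. Take $b\ge\max(B,b_\Lambda)+\lambda$. For $|y|>r$, part (b) follows by estimating $f$ and $T_{r,Z}f$ separately.

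Let $|y|\le r$ and put $H=e^{Bs-\mu(|x|)}$. Since $\delta(x)\le s$ and $\mu(t)\le t+C$,
$$|f(x+w)|\le CHe^{3B|w|}\qquad(w\in\mathbb C^d).$$
Expand $f(x+w)=\sum_jp_j(w)$ in homogeneous polynomials. Cauchy's inequality at radius $er$ gives
$$|p_j(w)|\le CHe^{9Br}\big(|w|/(er)\big)^j.$$
Define $p(x+w)=\sum_{j\le n}p_j(w)$, where $n=\lceil\Lambda r\rceil$. Then
$$|(f-p)(x+w)|\le CHe^{-\lambda r}\quad(|w|\le r),$$
$$|p(x+w)|\le CHe^{9Br}(|w|/r)^n\quad(|w|\ge r).$$
By (2),
$$f(z)-T_{r,Z}f(z)=(f-p)(z)+\int_{|\xi-x|\le r}\phi_r(z-\xi)(p-f)(\xi)\,d\xi+\int_{|\xi-x|>r}\phi_r(z-\xi)(p-1_Zf)(\xi)\,d\xi.$$
The first two terms are at most $CHe^{-\lambda r+b_\Lambda|y|}$. So is the third, by the second case of (3), the bound on $p$, and the bound $|1_Zf(\xi)|\le He^{\mu(|x-\xi|)}$. ∎

**Lemma 3.** *For every $B$ there is $B_1$ with the following property. For any gauge $\delta$, every $f$ with $\|f\|_{\delta,B,0}<\infty$ has an expansion $f=\sum_{k\ge1}g_k$, linear in $f$, such that for every $\mu$*
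$$|g_k(z)|\le C\|f\|_{\delta,B,\mu}\exp\big(-k-\mu(|x|)+B_1\min(\delta(x),k)+B_1|y|\big).\tag{4}$$
*If moreover $f\in S^0$, then $\|g_k\|_{\mathbb R^d,B_1,N}\le C_{f,N}\,k^{-2}$ for all $N$.*

*Proof.* Apply Lemma 2 with $\lambda=2B+1$. Put
$$F_k=T_{k,\{\delta\le2k\}}f,\qquad g_1=F_1,\qquad g_k=F_k-F_{k-1}\quad(k\ge2),$$
and $W=\|f\|_{\delta,B,\mu}e^{-\mu(|x|)+b|y|}$. Then $|F_k|\le Ce^{2Bk}W$ everywhere, and $|f-F_k|\le Ce^{-k}W$ where $\delta(x)\le k$.

Thus $F_k\to f$ pointwise. Also $|g_k|\le Ce^{-k}W$ where $\delta(x)\le k-1$, and $|g_k|\le Ce^{2Bk}W$ elsewhere. This gives (4) with $B_1=\max(b,2B+1)$.

If $f\in S^0$, Lemma 2(a) gives $|g_k(z)|\le C_N(1+|x|)^{-N}e^{b|y|}$ for all $N$, uniformly in $k$. Where $\delta(x)\le k-1$, take the geometric mean of this bound and the bound $|g_k|\le Ce^{-k+b|y|}$. Elsewhere $k\le1+\delta(0)+|x|$, so two powers of $1+|x|$ supply the factor $k^{-2}$. ∎

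## 3. Elementary facts about carriers

For $k=B''-B\ge2$, the definition of the norms gives
$$\|f\|_{\delta,B+1,N}\le\|f\|_{\delta,B,0}^{1-1/k}\,\|f\|_{\delta,B'',kN}^{1/k}.\tag{5}$$

**(F1) Density.** By (4), every $f\in X[M]$ is the limit, in some step of $X[M]$, of a sequence from $X$. So continuous extensions are unique. Extensions of $v$ to $X[M]$ and to $X[M']$ agree on $X[M]\cap X[M']=X[M\cup M']$. We denote all of them by $v$.

**(F2) Criterion.** A functional $v\in X'$ is carried by $M$ if and only if, for every $B$, an estimate
$$|v(f)|\le C\|f\|_{M,B,\mu}\qquad(f\in X)\tag{6}$$
holds for some $\mu$ (when $X=S^0$) or for every $\mu\ne0$ (when $X=S^0_\beta$). In that case such estimates hold for all $f\in X[M]$.

To prove necessity, use continuity on the steps. When $X=S^0$, note that by (5) any $f\in S^0[M]$ with $\|f\|_{M,B,0}<\infty$ lies in the step $S^{0,B+1}[M]$.

To prove sufficiency, set $v(f)=\lim v(f_j)$, where $f_j\in X$ tends to $f$ in some step. By (6) the limit exists, does not depend on the sequence, and is continuous on each step.

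**(F3) Monotonicity.** If $L\setminus M$ is bounded, then $\delta_M\le\delta_L+C$. So a functional carried by $L$ is carried by $M$. Also, by (F1), $K$ is a carrier cone of $v\in X'$ exactly when $v$ is carried by every $K^{(m)}$.

**(F4) Convergence.** A sequence that is bounded in a step of $X[M]$ and converges locally uniformly converges in $X[M]$. Indeed, increasing $B$ and decreasing $\mu$ multiplies the weight in the norm by a factor that tends to $0$ as $|z|\to\infty$.

For a continuous nondecreasing $h\ge0$, put
$$M^h=\{x:\delta_M(x)\le h(|x|)\}.$$
If $h(t)\le t/2+C$, then
$$\delta_M(x)\le2\delta_{M^h}(x)+h(2|x|)+C.\tag{7}$$
Indeed, with $\rho=\delta_{M^h}(x)$ we have $\delta_M(x)\le\rho+h(|x|+\rho)\le\rho+h(2|x|)+h(2\rho)$.

## 4. The restriction theorem

We first need an entire partition of unity that separates the scales of $|x|$. Put $D=D(z)=\delta_\Gamma(x)+|y|$.

**Lemma 4.** *In settings* (I) *and* (II) *there are constants $q,c\ge1$ and entire functions $\Theta,\pi_0,\pi_1,\dots$ with the following properties. We have $\Theta(0)=1$ and $\sum_k\pi_k=1$, the series $\sum_k|\pi_k|$ converges locally uniformly, and*
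$$\sum_k|\pi_k(z)|\le Ce^{cD},\qquad
|\Theta(z)|+\sum_{k\notin[|x|/q,\ q|x|]}|\pi_k(z)|\le Ce^{-\omega(|x|/q)+cD}.$$

*Proof.* *Setting* (I). Let $\Theta$ be given by Lemma 1 for $\Omega=\omega+(d+1)\ell$, and put
$$\pi_k(z)=\Big(\int_{\mathbb R^d}\Theta\Big)^{-1}\int_{k\le|\eta|<k+1}\Theta(z-\eta)\,d\eta.$$
Take $q=4$ and $c=1$. If $|x|\ge4$ and $k\notin[|x|/4,4|x|]$, then $|x-\eta|\ge|x|/2$ in the integral. The estimates follow.

*Setting* (II). Choose $a\in\mathbb R^d$ with $|a|\ge1$ and $a\cdot x\ge|x|$ on $\Gamma$. Put
$$\zeta=a\cdot z,\qquad \Theta=e^{-\zeta},\qquad \pi_k=e^{-\zeta}\zeta^k/k!.$$
Let $x'$ be a point of $\Gamma$ nearest to $x$, and let $t=a\cdot x'\ge0$. Then $|\zeta-t|\le|a|D$ and $|x|-D\le t\le|a|(|x|+D)$. Hence $|\Theta|\le e^{-|x|+2|a|D}$, and for $s>0$
$$\sum_ks^k|\pi_k|=e^{s|\zeta|-\operatorname{Re}\zeta}\le e^{(s-1)t+(s+1)|a|D}.$$
The choices $s=1$, $s=1/e$ and $s=e$ give, respectively,
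$$\sum_k|\pi_k|\le e^{2|a|D},\qquad
\sum_{k<|x|/4}|\pi_k|\le e^{-|x|/4+3|a|D},\qquad
\sum_{k>3|a||x|}|\pi_k|\le e^{-|x|+6|a|D}.$$
Take an integer $c\ge6|a|$, and take $q\ge4|a|$ so large that $\omega(t/q)\le t/4+C$. ∎

**Lemma 5** (splitting). *Put $A_0=2q^2$. For all $B,\lambda\ge1$ there is $B'$ with the following property. Let $M\subset\Gamma$. Let $h\ge0$ be continuous, nondecreasing and unbounded, with $\lambda h\le\omega$ and $h(t)\le t/2+C$. Then every $f\in X$ with $\|f\|_{M^h,B,\mu}\le1$ can be written as $f=f_1+f_2$, where $f_1,f_2\in X[\Gamma]$ and*
$$\|f_1\|_{\Gamma,B',\mu}+\|f_2\|_{M,B',\lambda h(\cdot/A_0)}\le C.$$
*Here $B'$ is independent of $M$, $h$ and $\mu$, and $C$ is independent of $f$.*

*Proof.* Use Lemma 2 with the parameters $B$ and $4\lambda$, the gauge $\delta_{M^h}$, and $s=0$. Put
$$r_k=1+\tfrac14h\big(k/(2q)\big),\qquad T_k=T_{r_k,M^h},$$
$$f_1=\sum_k\pi_k\,T_kf,\qquad f_2=\sum_k\pi_k\,(f-T_kf).$$
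By Lemma 2(a), the functions $T_kf$ are bounded in a step of $X$, and $\|T_kf\|_{\mathbb R^d,b,\mu}\le C$. So $f_1\in X[\Gamma]$ and $\|f_1\|_{\Gamma,b+c,\mu}\le C$. It follows that $f_2=f-f_1\in X[\Gamma]$.

Since $\delta_{M^h}\le\delta_M$, for all $k$ and $z$ we have
$$|f(z)-T_kf(z)|\le Ce^{B\delta_M(x)+b|y|}.\tag{8}$$
We claim that for $k\in[|x|/q,q|x|]$,
$$|f(z)-T_kf(z)|\le Ce^{-\lambda h(|x|/A_0)+(B+4\lambda)\delta_M(x)+b|y|}.\tag{9}$$
This follows from (8) if $x$ stays in a fixed ball, or if $\delta_M(x)\ge\frac14h(|x|/2)$. In the remaining case $|x|$ is large, so
$$r_k\le1+\tfrac14h(|x|/2)\le\min\big(\tfrac12h(|x|/2),\ \tfrac12|x|\big).$$
If $|\xi-x|\le r_k$, then $|\xi|\ge|x|/2$ and $\delta_M(\xi)\le\frac34h(|x|/2)\le h(|\xi|)$. Thus the ball of radius $r_k$ about $x$ lies in $M^h$. Since $4r_k\ge h(|x|/A_0)$, Lemma 2(b) gives (9).

Now sum over $k$. Use (9) for $k\in[|x|/q,q|x|]$. For the other $k$, use (8) and the tail estimate of Lemma 4. Since $\delta_\Gamma\le\delta_M$ and $\omega(|x|/q)\ge\lambda h(|x|/A_0)$, we obtain the bound on $f_2$ for any $B'\ge b+c+4\lambda$. ∎

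Put $h_n(t)=\frac1n\omega(t/n)$, so that $M_n=M^{h_n}$. The sets $M_n$ decrease, and $h_n(t)\le t/2+C$ for large $n$. It suffices to consider such $n$.

**Proof of Theorem A, (i)⇒(ii).** Fix $n$ and $B$, and apply Lemma 5 with $h=h_n$ and $\lambda=n$. Let $\mu$ be such that $|v|\le C\|\cdot\|_{\Gamma,B',\mu}$ on $X[\Gamma]$. By (F2), some $\mu$ has this property if $X=S^0$, and every $\mu\ne0$ has it if $X=S^0_\beta$.

Let $f\in X$ with $\|f\|_{M_n,B,\mu}\le1$, and split it as $f=f_1+f_2$. Then $|v(f_1)|\le C$ and $\|f_2\|_{M,B',\omega(\cdot/A)}\le C$, where $A=nA_0$.

Put $u_j(z)=f_2(z)\Theta(z/j)$ for $j\ge1$. These functions lie in $S^0_\omega[\Gamma]$. By (F4) they converge to $f_2$ in $X[\Gamma]$. Since $\delta_\Gamma\le\delta_M$, they satisfy $\|u_j\|_{M,B'+c,\omega(\cdot/A)}\le C$. Condition (i) therefore gives $|v(u_j)|\le C$, with $C$ independent of $j$ and $f$.

Hence $|v(f_2)|\le C$, and so $|v(f)|\le C$. By (F2), $v$ is carried by $M_n$.

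**(ii)⇒(i).** Given $A$ and $B$, take a large $n\ge2\max(A,B)$. By (7),
$$-\omega(|x|/A)+B\delta_M(x)\le-\tfrac12\omega(|x|/A)+2B\delta_{M_n}(x)+C.$$
Since $\varrho=o(\omega(\cdot/A))$, the $(A,B)$ step of $S^0_\omega[M]$ embeds continuously in $X[M_n]$. By (F1), the extensions of $v$ to the spaces $X[M_n]$ agree with one another and with the extension to $X[\Gamma]$. They define the required extension. ∎

**The earlier theorems as special cases.** If $h(t)\le\varepsilon t+C$, then on $(K^{(m+1)})^h$ we have
$$\delta_K(x)\le\Big(\frac1{m+1}+2\varepsilon\Big)|x|+C.$$
Consequently,
$$(K^{(m+1)})^h\setminus K^{(m)}\ \text{ is bounded if }\varepsilon\text{ is small enough in terms of }m.\tag{10}$$
Apply (i)⇒(ii) to $M=K^{(m+1)}$, and use (10) with $h=h_n$ for large $n$. In setting (I) this gives the comparison theorems of [1] and [2]. In setting (II), with $\omega(t)=t$, $\Gamma=(K')^{(m+1)}$ and $m$ large, it gives the statement quoted from [3, §2].

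## 5. Passing to a single carrier

From now on $X=S^0$. The next lemma gives entire substitutes for multiplication by characteristic functions.

**Lemma 6.** *For every $B$ there is $B'$ with the following property. For any gauge $\delta$ there are linear operators $Q_Z$ on $\{f:\|f\|_{\delta,B,0}<\infty\}$, indexed by the Borel sets $Z\subset\mathbb R^d$ and with values in the entire functions. They are additive in $Z$, the operator $Q_{\mathbb R^d}$ is the identity, and:*

(a) *If $\delta'$ is a gauge, and $\delta(\xi)\le\delta'(\xi)$ and $|\xi|\ge R\ge0$ for all $\xi\in Z$, then*
$$\|Q_Zf\|_{\delta',B',N}\le\frac{C_N}{1+R}\|f\|_{\delta,B,N+1},$$
*with $C_N$ independent of $Z$, $R$ and $\delta'$.*

(b) *If $f\in S^0$, then $Q_Zf\in S^0$, and $Q_{\{|\xi|\ge R\}}f\to0$ in $S^0$ as $R\to\infty$.*

*Proof.* Take $g_k$ and $B_1$ from Lemma 3. Use the kernels $\phi_r$ with $\Lambda=4B_1^2$ and radii $r_k=1+k/(4B_1)$. Put $B'=B_1+b_\Lambda$ and
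$$Q_Zf(z)=\sum_{k\ge1}g_k(z)\int_Z\phi_{r_k}(z-\xi)\,d\xi.$$
By (3) and (4) the series converges locally uniformly. By (2), $Q_{\mathbb R^d}f=f$.

For (a), let $\xi\in Z$. If $|x-\xi|\le r_k$, then $\delta(x)\le\delta'(x)+2r_k$, and so
$$B_1\delta(x)\le B_1\delta'(x)+2B_1+k/2.$$
If $|x-\xi|>r_k$, then (3) supplies a factor $e^{-\Lambda r_k}\le e^{-B_1k}$. In both cases (4) gives
$$|g_k(z)\phi_{r_k}(z-\xi)|\le C\|f\|_{\delta,B,N+1}\,e^{-k/2}(1+|x|)^{-N-1}e^{-|x-\xi|^\gamma}e^{B'\delta'(x)+B'|y|}.$$
Now use $(1+|x|)^{-1}\le(1+|x-\xi|)/(1+R)$, integrate over $\xi$, and sum over $k$.

For (b), use the last assertion of Lemma 3 in place of (4). The same integration gives $\|Q_Zf\|_{\mathbb R^d,B',N}\le C_{f,N}/(1+R)$ whenever $|\xi|\ge R$ on $Z$. ∎

**Proposition 7.** *Let $v\in(S^0)'$ be carried by each of the closed sets $L_1\supset L_2\supset\cdots$. Suppose that for every $n$ there are $m$ and a continuous nondecreasing $h\ge0$ such that $\ell=o(h)$ and $(L_m)^h\setminus L_n$ is bounded. Then:*

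(a) *For every $B$ there is $N(B)$, independent of $n$, such that $|v(f)|\le C_{B,n}\|f\|_{L_n,B,N(B)}$ on $S^0$.*

(b) *$v$ is carried by a set $L$ such that $L\setminus L_n$ is bounded for every $n$.*

*Proof.* (a) Apply Lemma 5 with $\Gamma=\mathbb R^d$, $\omega(t)=\sqrt t$ and $\lambda=1$. The resulting $B'$ depends only on $B$ and $d$. Choose $N=N(B)$ with $|v|\le C\|\cdot\|_{\mathbb R^d,B',N}$ on $S^0$.

Given $n$, take $m$ and $h$ as in the hypothesis. Replacing $h$ by $\min(h,\sqrt t)$, we may assume $h\le\sqrt t$. If $f\in S^0$ and $\|f\|_{(L_m)^h,B,N}\le1$, Lemma 5 gives $f=f_1+f_2$ with
$$|v(f_1)|\le C,\qquad \|f_2\|_{L_m,B',h(\cdot/A_0)}\le C.$$
Since $\ell=o(h)$, the last norm dominates a multiple of each norm $\|f_2\|_{L_m,B',N'}$. As $v$ is carried by $L_m$, we get $|v(f_2)|\le C$. Finally, $\|f\|_{(L_m)^h,B,N}\le C\|f\|_{L_n,B,N}$ by (F3).

(b) Choose $0=R_1<R_2<\cdots$ with
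$$R_n\ge2^n\Big(1+\max_{B\le n}C_{B,n}\Big)\qquad(n\ge2).$$
Put $Z_n=\{R_n\le|\xi|<R_{n+1}\}$ and
$$L=\bigcup_n\big\{x\in L_n:\ |x|\le2R_{n+1}+\delta_{L_n}(0)\big\}.$$
Each $L\setminus L_n$ is bounded. A point of $L_n$ nearest to $\xi\in Z_n$ lies in $L$, so $\delta_L\le\delta_{L_n}$ on $Z_n$.

Given $B$, apply Lemma 6 to $\delta_L$. Let $B'$ now be the constant of that lemma, and put $N=N(B')$. Let $f\in S^0$ with $\|f\|_{L,B,N+1}\le1$. By Lemma 6(b), $f=\sum_nQ_{Z_n}f$ in $S^0$. By part (a) and Lemma 6(a),
$$|v(f)|\le\sum_nC_{B',n}\|Q_{Z_n}f\|_{L_n,B',N}\le C\sum_n\frac{C_{B',n}}{1+R_n}<\infty.$$
The bound does not depend on $f$, so $v$ is carried by $L$ by (F2). ∎

**End of the proof of Theorem A.** The implication (iii)⇒(ii) is (F3). Conversely, let $n$ be large. By (7), on $(M_{4n})^{h_{4n}}$ we have
$$\delta_M(x)\le3h_{4n}(2|x|)+C\le\tfrac34h_n(|x|)+C.$$
So $(M_{4n})^{h_{4n}}\setminus M_n$ is bounded. Proposition 7 with $L_n=M_n$ gives (ii)⇒(iii). ∎

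**Proof of Corollary B.** If (a) holds, then $v$ is carried by every $K^{(m)}$, as shown at the end of §4. By (10) with $h(t)=\sqrt t$, Proposition 7 applies to $L_n=K^{(n)}$. It gives (b) and (c).

Conversely, by (F2) and (F3), each of (b) and (c) makes $K$ a carrier cone of $v$, and hence of its restriction. ∎

## 6. Optimality and incompleteness

For a set $L$ and a point $\xi\in\mathbb R^d$, put $u_{L,\xi}(z)=\psi_r(z-\xi)$, with $\Lambda=1$ and $r=1+\delta_L(\xi)/2$. This function is nonnegative on $\mathbb R^d$ and equals $1$ at $\xi$. If $|x-\xi|<r$, then $\delta_L(x)\ge\delta_L(\xi)/2-1$. So (3) gives, with $b$ and $C_N$ independent of $L$ and $\xi$,
$$\|u_{L,\xi}\|_{\mathbb R^d,b,N}\le C_N(1+|\xi|)^N,\qquad
\|u_{L,\xi}\|_{L,b,N}\le C_N(1+|\xi|)^Ne^{-\delta_L(\xi)/2}.\tag{11}$$

**Proof of Theorem C.** The implication (a)⇒(b) is trivial.

(c)⇒(a). Passing to a nearest point of $M_n$, we get, for all $x$,
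$$\delta_L(x)\le(n+1)\delta_{M_n}(x)+n\log(2+|x|).$$
Hence $\|f\|_{M_n,(n+1)B,N}\le C\|f\|_{L,B,N+nB}$, and $S^0[L]$ embeds continuously in $S^0[M_n]$. Now apply Theorem A.

(b)⇒(c). Suppose (c) fails. Choose $x_n\in M_n$ with $\delta_L(x_n)>n\log(2+|x_n|)$, and put
$$v(f)=\sum_nn^{-2}f(x_n).$$
Each $M_m$ contains all but finitely many of the points $x_n$, so it carries $v$. By Theorem A, $v|S^0_\omega$ is carried by $M$.

If $v$ were carried by $L$, then (6) and (11) would give, for some $N$ and all $n\ge2N$,
$$n^{-2}\le v(u_{L,x_n})\le C(2+|x_n|)^{N-n/2}\le C\,2^{N-n/2}.$$
This is false for large $n$, so (b) fails. ∎

**Proof of Theorem E.** The unit sphere is connected, so there are unit vectors $e_n\notin K$ with $\delta_K(e_n)\to0$. For each $n$ choose $m(n)$ such that $e_n\notin L_n:=K^{(m(n))}$. Put
$$f_n=a_n\sum_{j\ge1}2^{-j(n+1)}\,u_{L_n,\,2^je_n}.$$
We have $\delta_{L_n}(2^je_n)=2^j\delta_{L_n}(e_n)$ and $\delta_{L_n}(e_n)>0$. By the second estimate in (11), the series converges in $S^{0,b}[L_n]$, and hence in $S^0(K)$. By the first estimate, we can choose $a_n>0$ so small that every partial sum has $\|\cdot\|_{\mathbb R^d,b,n}\le2^{-n}$.

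Let $p$ be a continuous seminorm on $S^0(K)$. On $S^{0,b}[\mathbb R^d]$ we have $p\le C\|\cdot\|_{\mathbb R^d,b,N}$ for some $C$ and $N$. Applying this to the partial sums and passing to the limit gives $p(f_n)\le C2^{-n}$ for $n\ge N$. So the partial sums of $\sum_nf_n$ form a Cauchy sequence in $S^0(K)$.

Suppose this sequence has a limit $f$. Point evaluations are continuous, and all terms are nonnegative on $\mathbb R^d$. Therefore
$$f(2^je_n)\ge a_n2^{-j(n+1)}\qquad\text{for all }j,n.$$
But $f\in S^0[K^{(m)}]$ for some $m$, and $e_n\in K^{(m)}$ for large $n$. For such $n$, the function $f$ decreases faster than any power along the ray through $e_n$. This is a contradiction.

Thus $S^0(K)$ is not sequentially complete. Semi-reflexive spaces, and in particular Montel spaces, are quasi-complete [9, IV.5.5] and hence sequentially complete. ∎

## 7. Proof of Theorem D

We use the following form of the Hahn–Banach theorem. Let $E$ be a subspace of two vector spaces $E_1,E_2$ with seminorms $p_1,p_2$, and let $w$ be a linear functional on $E$ with $|w|\le p_1+p_2$. Then $w=w_1+w_2$ on $E$, where $w_i$ is linear on $E_i$ and $|w_i|\le p_i$. To see this, extend $w$ from the diagonal copy of $E$ in $E_1\oplus E_2$.

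**Arbitrary sets.** Put $\delta=\max(\delta_{Y_1},\delta_{Y_2})$ and $G_n=S^{0,n}[\delta]$. Apply Lemma 6(a) to $Z=\{\delta_{Y_1}\ge\delta_{Y_2}\}$ and to its complement. This gives increasing integers $B_n\ge n+2$ such that each $f\in G_{n+1}$ splits, linearly and continuously, as
$$f=f_1+f_2,\qquad f_i\in V_n^i:=S^{0,B_n}[Y_i].\tag{12}$$

Call a pair $(p,q)\in(V^1_n)'\times(V^2_n)'$ an *$n$-solution* if $p+q=v$ on
$$V_n^1\cap V_n^2=S^{0,B_n}[Y_1\cup Y_2].$$
We have $\|\cdot\|_{Y_1\cup Y_2,B,N}=\max_i\|\cdot\|_{Y_i,B,N}$. So $n$-solutions exist for every $n$, by Hahn–Banach.

We construct $n$-solutions $(p_n,q_n)$ inductively so that they converge. Given $(p_n,q_n)$, take any $(n+1)$-solution $(p,q)$. The formula
$$w(f_1+f_2)=(p-p_n)(f_1)-(q-q_n)(f_2),\qquad f_i\in V_n^i,$$
defines a functional on $V_n^1+V_n^2$, because $p-p_n=-(q-q_n)$ on the intersection. By (12), $w$ is continuous on $G_{n+1}$. By (5) and Young's inequality, there are $C$ and $N$ such that
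$$|w(f)|\le2^{-n}\|f\|_{\delta,n,0}+C\|f\|_{\delta,B_{n+1},N}\qquad(f\in G_n).$$
By Hahn–Banach, $w=w'+w''$ on $G_n$, where $|w'|\le2^{-n}\|\cdot\|_{\delta,n,0}$ and $w''$ is continuous on $S^{0,B_{n+1}}[\delta]$.

Both $V^1_{n+1}$ and $V^2_{n+1}$ embed continuously in the last space. Hence
$$(p_{n+1},q_{n+1})=(p-w'',\ q+w'')$$
is an $(n+1)$-solution. On $S^{0,n}[Y_1]$ we have $p_{n+1}-p_n=w'$, and on $S^{0,n}[Y_2]$ we have $q_{n+1}-q_n=-w'$. So, for $n\ge m$ and $f\in S^{0,m}[Y_1]$,
$$|(p_{n+1}-p_n)(f)|\le2^{-n}\|f\|_{Y_1,m,0}.$$
Therefore $v_1=\lim p_n$ exists on $S^0[Y_1]$ and is continuous on every step. In the same way, $v_2=\lim q_n$ is continuous on $S^0[Y_2]$. On $S^0$ we have $v_1+v_2=v$.

**Cones.** Let $K=K_1\cup K_2$ and $v\in S^0(K)'$. By (10) and Proposition 7, $v$ is carried by a set $L$ such that every $L\setminus K^{(m)}$ is bounded. Put
$$Y_i=\{0\}\cup\{x\in L:\ \delta_{K_i}(x)=\delta_K(x)\}.$$
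Then $L\subset Y_1\cup Y_2$, and every $Y_i\setminus K_i^{(m)}$ is bounded. The first part of the theorem and (F3) give $v=v_1+v_2$ with $v_i\in S^0(K_i)'$. The reverse inclusion is obvious.

**The topology.** In Proposition 7 and in the construction above, the set $L$ and all constants and orders depend on $v$ only through the constants and orders in its continuity estimates on the steps. They can therefore be chosen uniformly for $v$ in an equicontinuous set $\mathcal H\subset S^0(K)'$.

It follows that $\mathcal H\subset\mathcal H_1+\mathcal H_2$, with $\mathcal H_i\subset S^0(K_i)'$ equicontinuous. So the polar $\mathcal H^\circ$ contains $S^0(K)\cap\frac12\mathcal H_1^\circ\cap\frac12\mathcal H_2^\circ$. The polars $\mathcal H^\circ$ form a base of neighbourhoods of $0$ in $S^0(K)$. Hence the continuous injection $S^0(K)\to S^0(K_1)\oplus S^0(K_2)$ is a topological embedding. ∎
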